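\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Bi-parameter Haar multipliers and Rademacher subsequences]
{Bi-parameter Haar multipliers and subsequences of the Rademacher system}
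\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $Z$ be a bi-parameter Haar system Hardy space, for instance $L^p(L^1)$, $L^1(H^1)$ or $H^1(L^1)$, and let $\cC$ be Capon's projection onto the
  span of the Haar functions $h_I\otimes h_J$ with $|I|\le|J|$. Lechner, Motakis, M\"uller and Schlumprecht proved that every bounded Haar multiplier
  $D$ on $Z$ admits scalars $\lambda,\mu$ such that, for each $\eta>0$,
  \[
    \|ADB-\lambda\cC-\mu(\Id-\cC)\|<\eta
  \]
  for some contractions $A,B$ with $AB=\Id$, and that $\lambda=\mu$ if $\cC$ is unbounded on $Z$.

  We give a short, self-contained proof. The operators $A$ and $B$ come from a single subsequence of the Rademacher system. If finitely many terms of
  the subsequence are fixed and the others are sent to infinity, then $ADB$ lands in a finite-dimensional space of multipliers. There, convergence
  of coefficients is convergence in norm, and the theorem follows by summing a telescoping series.
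\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A multiplier of a Schauder basis is determined by a bounded sequence of eigenvalues. If the basis is symmetric, we may pass to a subsequence along
which the eigenvalues converge rapidly, and the multiplier becomes almost scalar on a complemented copy of the space. For the Haar system such a
reduction has to respect the dyadic tree. For the bi-parameter Haar system it has to respect two trees, and the eigenvalues may have different limits
depending on which side of a dyadic rectangle shrinks first.

Lechner, Motakis, M\"uller and Schlumprecht~\cite{LMMS} showed that, on every bi-parameter Haar system Hardy space, a bounded multiplier can be
reduced to one that retains only these two limits. They were motivated by the question whether $L^p(L^1)$ is primary, having settled the case of
$L^1(L^p)$ in~\cite{LMMS22}. A proof for $L^p(L^1)$ has since been presented in~\cite{AA}. The one-parameter theory is developed by Lechner and
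Speckhofer~\cite{LS}, and related results on diagonal operators are due to Kazaniecki and Lechner~\cite{KL}. Our purpose is to give a simpler proof of
the main theorem of~\cite{LMMS}, for the same spaces and with the same scalars and constants.

\subsection{Background and methods}

\subsubsection{\bf The work of Enflo--Maurey and Capon}
The proof that $L^p$ is primary, due to Enflo and Maurey~\cite{Maurey}, tests an operator on Rademacher functions of high frequency and passes to a
limit. Capon~\cite{Capon} developed this method for $L^p(E)$, where $E$ has a symmetric basis. She encountered two iterated limits, and showed that
they agree when a certain triangular projection is unbounded.

\subsubsection{\bf The theorem of Lechner, Motakis, M\"uller and Schlumprecht}
The proof in~\cite{LMMS}, which is the only earlier one known to us, has three parts.

\smallskip\noindent\textbf{Step 1.}
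Five stability conditions are imposed on the coefficients by four successive blockings of the Haar system. The blockings are found by means of random
signs, variance estimates, an infinite game and Ramsey's theorem, and each must preserve what the preceding ones achieved. The resulting multiplier
is close to $\lambda\cC+\mu(\Id-\cC)$ in a variation norm on the bi-tree.

\smallskip\noindent\textbf{Step 2.}
Norm estimates are proved for the operators attached to the block bases, and for basis projections, restrictions and rescalings.

\smallskip\noindent\textbf{Step 3.}
To get from the variation norm to the operator norm, the multiplier is compared with two pointwise multipliers on a larger space. A localization
argument shows that these coincide when $\cC$ is unbounded.

\subsubsection{\bf The present paper}
We use only the copies of the Haar system generated by subsequences of the Rademacher functions. The associated operator $B$ renames variables and
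$A$ averages over the unused ones, so their norms are easily computed. Steps~1 and~3 are replaced by the following observation. Fix the first $N$
terms of the subsequence and take iterated ultrafilter limits of $ADB$ over all the others. Since the Rademacher functions are weakly null in $L^2$,
the limit lies in a finite-dimensional space which does not depend on the values of the fixed terms (Lemma~\ref{lem:finite}). Consequently, one
more term can always be fixed at an arbitrarily small cost \emph{in operator norm}, whatever the norm of the space may be. The process starts at
$\lambda\cC+\mu(\Id-\cC)$ and ends at $ADB$. Its starting point has norm at most $\|D\|$, which forces $\lambda=\mu$ when $\cC$ is unbounded.

Several ingredients are borrowed. The scalars $\lambda,\mu$, the interlacing of the frequencies in the two variables, and the test functions of
Section~\ref{sec:capon} are from~\cite{LMMS}. Weak limits at high frequency go back to~\cite{Maurey,Capon}. Complemented subspaces obtained by
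selecting Rademacher variables are classical, see for instance~\cite{BRS}. Realizing an iterated limit one index at a time is the device behind the
ultrafilter proof of Ramsey's theorem, and it is familiar from the theory of stable spaces~\cite{KM}. Our derivation of $\lambda=\mu$ parallels
Bennett's result on the iterated limits of a Schur multiplier~\cite{Bennett}. What we add is Lemma~\ref{lem:finite} and its use in place of
coefficient estimates.

\subsection{Organization of the paper}
Section~\ref{sec:main} contains the definitions and the main theorem, which is derived there from a stabilization theorem and a norm estimate. These
two are proved in Sections~\ref{sec:stab} and~\ref{sec:spaces}. Section~\ref{sec:capon} specializes the result to the classical spaces involving
$L^1$. No result of the papers cited above is used in the proofs.

\section{Main results}\label{sec:main}

\subsection{Reduction of multipliers on Haar system Hardy spaces}
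All spaces are real.

\begin{ntn}\hfill
  \begin{enumerate}[label=(\alph*)]
  \item For $i\ge0$, let $\cD_i$ be the set of dyadic intervals in $[0,1)$ of length $2^{-i}$, and let $\cD=\bigcup_i\cD_i$. The Haar function $h_I$
    equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. The Rademacher functions are $r_i=\sum_{I\in\cD_i}h_I$. For
    $I\in\cD_i$ and $a<i$, we write $r_a(I)$ for the constant value of $r_a$ on $I$.
  \item A \emph{step function} on $[0,1)$ or $[0,1)^2$ is a finite linear combination of indicators of dyadic intervals or rectangles. The symbol
    $\int$ without limits denotes the integral over $[0,1)^2$.
  \item Let $\cV_{i,j}$ be the span of the functions $(h_I\otimes h_J)(s,t)=h_I(s)h_J(t)$ with $I\in\cD_i$, $J\in\cD_j$, and let $\cV$ be the
    algebraic direct sum of the spaces $\cV_{i,j}$, $i,j\ge0$.
  \item A \emph{Haar multiplier} is a linear map $D$ on $\cV$ with $D(h_I\otimes h_J)=d_{I,J}\,h_I\otimes h_J$ for some \emph{coefficients}
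    $d_{I,J}\in\mathbb R$. On $\cV_{m,n}$ it acts as multiplication by the step function
    \[
      \varphi_{m,n}=\sum_{I\in\cD_m,\ J\in\cD_n}d_{I,J}\,\chi_{I\times J}.
    \]
    \emph{Capon's projection} $\cC$ is the identity on $\cV_{i,j}$ for $i\ge j$, and zero on $\cV_{i,j}$ for $i<j$.
  \item Throughout, $\cU$ is an arbitrary non-principal ultrafilter on $\mathbb N$. If $D$ has bounded coefficients, we put
    \begin{equation}\label{eq:lambda}
      \lambda=\lim_{n\to\cU}\lim_{m\to\cU}\int\varphi_{m,n},
      \qquad
      \mu=\lim_{m\to\cU}\lim_{n\to\cU}\int\varphi_{m,n},
      \qquad
      D_\cU=\lambda\cC+\mu(\Id-\cC).
    \end{equation}
  \end{enumerate}
\end{ntn}

\begin{dfn}[\cite{LMMS}]\label{dfn:Z}
  A \emph{Haar system space} is the completion of the step functions on $[0,1)$ under a norm such that $\|\chi_{[0,1)}\|=1$ and $\|u\|$ depends only
  on the distribution of $|u|$. For two such spaces $X,Y$ and a step function $F$ on $[0,1)^2$, put
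  \[
    \|F\|_{X(Y)}=\bigl\|s\mapsto\|F(s,\cdot)\|_Y\bigr\|_X .
  \]
  Let $(\sigma_I)_{I\in\cD}$ and $(\tau_J)_{J\in\cD}$ be two families of signs, independent of each other. Each family is either \emph{constant},
  that is, identically $1$, or \emph{random}, that is, independent and uniformly distributed on $\{\pm1\}$. The associated \emph{bi-parameter Haar
    system Hardy space} $Z$ is the completion of $\cV$ under the norm
  \[
    \|f\|_Z=\|Sf\|_{X(Y)},
    \qquad\text{where}\quad
    S\Bigl(\sum_{I,J}a_{I,J}\,h_I\otimes h_J\Bigr)=\E\Bigl|\sum_{I,J}\sigma_I\tau_J\,a_{I,J}\,h_I\otimes h_J\Bigr| .
  \]
\end{dfn}

For $X=L^p$, $Y=L^q$ and constant signs, this space is denoted by $L^p(L^q)$. The letter $L$ is replaced by $H$ in each variable that carries random
signs. We identify a bounded operator on $\cV$ with its extension to $Z$. The coefficients of a bounded Haar multiplier are eigenvalues, hence
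bounded, so~\eqref{eq:lambda} applies to it.

The next two statements contain Theorems~2.14 and~2.3 of~\cite{LMMS}, in the numbering of the arXiv version.

\begin{thm}\label{thm:main}
  Let $D$ be a bounded Haar multiplier on a bi-parameter Haar system Hardy space $Z$, and let $\lambda,\mu$ be given by~\eqref{eq:lambda}. Then
  $\|\lambda\cC+\mu(\Id-\cC)\|\le\|D\|$, and for every $\eta>0$ there are operators $A,B$ on $Z$ with
  \begin{equation}\label{eq:main}
    AB=\Id,\qquad\|A\|=\|B\|=1,\qquad\bigl\|ADB-\bigl(\lambda\cC+\mu(\Id-\cC)\bigr)\bigr\|<\eta .
  \end{equation}
  Moreover, the following hold.
  \begin{enumerate}[label=(\roman*)]
  \item If $\cC$ is unbounded on $Z$, then $\lambda=\mu$. In this case, for every $c>2$ we can write $\Id=A'TB'$ with $T\in\{D,\Id-D\}$ and
    $\|A'\|\,\|B'\|\le c$.
  \item If $(\lambda,\mu)\notin\{(1,0),(0,1)\}$, then $\Id$ factors through $D$ or through $\Id-D$.
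  \end{enumerate}
\end{thm}

\begin{thm}\label{thm:classical}
  Let $1\le p<\infty$, and let $Z$ be $L^1(L^p)$, $L^1(H^p)$, $L^p(L^1)$ or $H^p(L^1)$. Then $\cC$ is unbounded on $Z$. Hence
  Theorem~\ref{thm:main}\,(i) applies to every bounded Haar multiplier $D$ on $Z$, and the estimate in~\eqref{eq:main} reads
  $\|ADB-\lambda\,\Id\|<\eta$.
\end{thm}

\subsection{Stabilization along Rademacher subsequences}
Write $x_a=r_a(s)$ and $y_b=r_b(t)$ for $a,b\ge0$. These are independent, uniformly distributed signs on $[0,1)^2$. The step functions on $[0,1)^2$
are exactly the functions of finitely many of them, and
\begin{equation}\label{eq:Vij}
  \cV_{i,j}=\bigl\{x_i\,y_j\,g : g\text{ is a function of }x_0,\dots,x_{i-1},y_0,\dots,y_{j-1}\bigr\}.
\end{equation}

\begin{dfn}
  Let $\bk=(k_0,k_1,\dots)$ be a strictly increasing sequence in $\mathbb N$. We always name its terms
  \[
    n_0<m_0<n_1<m_1<\cdots,\qquad\text{that is,}\qquad n_j=k_{2j},\quad m_i=k_{2i+1}.
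  \]
  For a step function $f=f(x_0,x_1,\dots;y_0,y_1,\dots)$, let
  \[
    B_\bk f=f(x_{m_0},x_{m_1},\dots;y_{n_0},y_{n_1},\dots),
  \]
  and let $P_\bk f$ be the average of $f$ over all variables other than the $x_{m_i}$ and the $y_{n_j}$. The map $B_\bk$ is injective and has the
  same range as the projection $P_\bk$. We put $A_\bk=B_\bk^{-1}P_\bk$.
\end{dfn}

We drop the index when $\bk$ is fixed. Since $B$ preserves products and integrals, and $P$ is a conditional expectation, we have
\begin{equation}\label{eq:algebra}
  AB=\Id,\qquad BA=P,\qquad A(f\cdot Bg)=(Af)\cdot g,\qquad\int(Af)\cdot g=\int f\cdot Bg
\end{equation}
for all step functions $f,g$. By~\eqref{eq:Vij}, $B$ maps $\cV_{i,j}$ into $\cV_{m_i,n_j}$, while $A$ maps $\cV_{m_i,n_j}$ into $\cV_{i,j}$ and
vanishes on every $\cV_{m,n}$ that is not of this form. Thus $A$ and $B$ act on $\cV$, and $P$ maps each $\cV_{m,n}$ into itself.

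Theorem~\ref{thm:main} rests on the following two results.

\begin{thm}\label{thm:stab}
  Equip $\cV$ with any norm. Let $D$ be a Haar multiplier with bounded coefficients such that $M=\sup_\bk\|A_\bk DB_\bk\|$ is finite. Then
  $\|D_\cU\|\le M$, and for every $\eta>0$ there is a sequence $\bk$ with $\|A_\bk DB_\bk-D_\cU\|<\eta$.
\end{thm}

\begin{pro}\label{pro:contractions}
  For every $\bk$, the operators $A_\bk$ and $B_\bk$ have norm one on every bi-parameter Haar system Hardy space.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:stab} and Proposition~\ref{pro:contractions}]
  The proposition gives $M\le\|D\|$, so Theorem~\ref{thm:stab} yields $\|D_\cU\|\le\|D\|$ and~\eqref{eq:main}. If $\lambda\ne\mu$, then
  $\cC=(D_\cU-\mu\,\Id)/(\lambda-\mu)$ is bounded. This proves the first assertion of~(i).

  Let $(T,T_\cU)$ be either $(D,D_\cU)$ or $(\Id-D,\Id-D_\cU)$. Since $AB=\Id$, we have $\|ATB-T_\cU\|<\eta$ in both cases. Suppose that $T_\cU$ has
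  an inverse of norm at most $\gamma$, and take $\eta<1/\gamma$. Then $R=ATB$ is invertible, and
  \[
    \Id=(R^{-1}A)\,T\,B,\qquad\|R^{-1}A\|\,\|B\|\le\frac{\gamma}{1-\gamma\eta}.
  \]
  If $\lambda=\mu$, one of the two choices of $T$ allows $\gamma=2$, because $\max(|\lambda|,|1-\lambda|)\ge1/2$. This completes~(i), and gives~(ii)
  for $\lambda=\mu$. If $\lambda\ne\mu$, then $\cC$ is a bounded projection. The hypothesis of~(ii) says that $\lambda\mu\ne0$ or
  $(1-\lambda)(1-\mu)\ne0$, so again one of the two operators $T_\cU$ is invertible.
\end{proof}

\begin{rem}
  Our operators are of the type considered in~\cite{LMMS}. Indeed, $B(h_I\otimes h_J)=\tilde h_I\otimes\hat h_J$. Here, for $I\in\cD_i$, the function
  $\tilde h_I$ is the sum of those $h_K$, $K\in\cD_{m_i}$, with $r_{m_a}(K)=r_a(I)$ for all $a<i$, and $\hat h_J$ is formed likewise from $(n_j)$. In
  the terminology of~\cite{LMMS}, these are faithful Haar systems with frequencies $(m_i)$ and $(n_j)$, in which every sign is $+1$. The operator $A$
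  is the $L^2$-adjoint of $B$. Therefore Theorem~\ref{thm:stab} also gives the version of the main theorem for the abstract \emph{Capon spaces}
  of~\cite{LMMS}. Of the two axioms defining those spaces, it needs only the first, a uniform bound on $\|A\|\,\|B\|$.
\end{rem}

\section{Stabilization of the coefficients}\label{sec:stab}

This section contains the proof of Theorem~\ref{thm:stab}. Let the norm, $D$ and $M$ be as in its statement, and write $D_\bk=A_\bk DB_\bk$.

\begin{lem}\label{lem:coefficients}
  The operator $D_\bk$ is a Haar multiplier. Its coefficient at $I\in\cD_i$, $J\in\cD_j$ is
  \begin{equation}\label{eq:coefficients}
    d^{\bk}_{I,J}=\int\varphi_{m_i,n_j}\prod_{a<i}\bigl(1+r_a(I)\,x_{m_a}\bigr)\prod_{b<j}\bigl(1+r_b(J)\,y_{n_b}\bigr).
  \end{equation}
\end{lem}

\begin{proof}
  Let $f=h_I\otimes h_J$ and $\varphi=\varphi_{m_i,n_j}$. As $Bf\in\cV_{m_i,n_j}$, we get $ADBf=A(\varphi\cdot Bf)=(A\varphi)f$
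  from~\eqref{eq:algebra}. The function $\varphi$ depends only on the $x_a$ with $a<m_i$ and the $y_b$ with $b<n_j$. Hence $A\varphi$ depends only on
  the $x_a$ with $a<i$ and the $y_b$ with $b<j$, and so it is constant on $I\times J$. Its value there is $\int(A\varphi)\,w=\int\varphi\cdot Bw$,
  where
  \[
    w=\frac{\chi_{I\times J}}{|I|\,|J|}=\prod_{a<i}\bigl(1+r_a(I)\,x_a\bigr)\prod_{b<j}\bigl(1+r_b(J)\,y_b\bigr).\qedhere
  \]
\end{proof}

The number $d^\bk_{I,J}$ is an average of coefficients of $D$, and it depends only on $k_0,\dots,k_L$, where $L=\max(2i+1,2j)$. For a finite, strictly
increasing sequence $\kappa=(k_0,\dots,k_{N-1})$ of length $N\ge0$, we may therefore define a Haar multiplier $D_\kappa$ by the coefficients
\begin{equation}\label{eq:partial}
  d^{\kappa}_{I,J}=\lim_{k_N\to\cU}\ \lim_{k_{N+1}\to\cU}\cdots\lim_{k_L\to\cU}d^{\bk}_{I,J}.
\end{equation}
No limit is taken if $N>L$. The constraints $k_\ell>k_{\ell-1}$ do not affect the limits, since $\cU$ is non-principal. These multipliers have the
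following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $D_\kappa=\lim_{k\to\cU}D_{(\kappa,k)}$ coefficientwise, where $(\kappa,k)$ is $\kappa$ followed by $k$.
\item\label{P2} For each $f\in\cV$ there is $N_f$ such that $D_\kappa f=D_\bk f$ whenever $\kappa$ has length at least $N_f$ and is an initial
  segment of $\bk$.
\item\label{P3} $\|D_\kappa\|\le M$ for all $\kappa$.
\end{enumerate}
The first two are immediate from~\eqref{eq:partial}, as every $f\in\cV$ has a finite Haar expansion. For the third, fix $f\in\cV$. By~\ref{P2}, the
inequality $\|D_\kappa f\|\le M\|f\|$ holds for all $\kappa$ of length at least $N_f$. By~\ref{P1}, $D_{(\kappa,k)}f$ tends to $D_\kappa f$ in norm
along $\cU$, so the inequality descends from each length $N+1$ to length $N$.

\begin{lem}\label{lem:finite}
  For each $N$, the multipliers $D_\kappa$ with $\kappa$ of length $N$ span a finite-dimensional space $\cF_N$. For the empty sequence we have
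  $D_\varnothing=D_\cU$.
\end{lem}

\begin{proof}
  Limits of functions in this proof are weak limits in $L^2([0,1)^2)$ along $\cU$. They exist for all bounded sequences.

  We insert~\eqref{eq:coefficients} into~\eqref{eq:partial} and evaluate the limits one by one, beginning with the innermost. Each index $k_\ell$
  occurs in at most one factor of the integrand. While $k_\ell\to\cU$, the product of the other factors is a fixed element of $L^2$. The effect of
  the limit is thus to replace the factor containing $k_\ell$, if there is one, by its weak limit. Since $(x_m)$ and $(y_n)$ are orthonormal
  sequences, a factor $1\pm x_m$ or $1\pm y_n$ is replaced by $1$. For $I\in\cD_i$ and $J\in\cD_j$ we arrive at
  \begin{equation}\label{eq:limit}
    d^\kappa_{I,J}=\int\psi_{i,j}
    \prod_{\substack{a<i\\2a+1<N}}\bigl(1+r_a(I)\,x_{m_a}\bigr)
    \prod_{\substack{b<j\\2b<N}}\bigl(1+r_b(J)\,y_{n_b}\bigr),
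  \end{equation}
  where, according to the positions of $m_i=k_{2i+1}$ and $n_j=k_{2j}$,
  \[
    \psi_{i,j}=
    \begin{cases}
      \varphi_{m_i,n_j}&\text{if }2i+1<N\text{ and }2j<N,\\
      \lim_m\varphi_{m,n_j}&\text{if }2j<N\le2i+1,\\
      \lim_n\varphi_{m_i,n}&\text{if }2i+1<N\le2j,\\
      \lim_n\lim_m\varphi_{m,n}&\text{if }N\le2j<2i+1,\\
      \lim_m\lim_n\varphi_{m,n}&\text{if }N\le2i+1<2j.
    \end{cases}
  \]
  For fixed $\kappa$, the right-hand side of~\eqref{eq:limit} depends on $(I,J)$ only through the following data:
  \begin{itemize}
  \item the numbers $\min(i,N)$ and $\min(j,N)$;
  \item the signs $r_a(I)$ for $a<\min(i,N)$ and $r_b(J)$ for $b<\min(j,N)$;
  \item whether $i\ge j$ or $i<j$.
  \end{itemize}
  These data divide $\cD\times\cD$ into finitely many classes, and the classes are the same for all $\kappa$ of length $N$. The coefficients of
  $D_\kappa$ are constant on each class, so $\dim\cF_N<\infty$.

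  If $N=0$, both products in~\eqref{eq:limit} are empty and only the last two cases occur. By~\eqref{eq:lambda}, the coefficient is $\lambda$ for
  $i\ge j$ and $\mu$ for $i<j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
  Since $D_\cU=D_\varnothing$, the bound $\|D_\cU\|\le M$ is a case of~\ref{P3}.

  We choose $\bk$ recursively. Suppose that $\kappa_N=(k_0,\dots,k_{N-1})$ has been chosen, starting with $\kappa_0=\varnothing$. The differences
  $D_{(\kappa_N,k)}-D_{\kappa_N}$ lie in $\cF_N+\cF_{N+1}$, which by Lemma~\ref{lem:finite} and~\ref{P3} is a finite-dimensional space of bounded
  operators. By~\ref{P1}, they tend to $0$ coefficientwise as $k\to\cU$. A finite-dimensional space carries only one Hausdorff vector topology, so they
  tend to $0$ in operator norm. Hence we can pick $k_N$, larger than the preceding terms, such that $\kappa_{N+1}=(\kappa_N,k_N)$ satisfies
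  \[
    \|D_{\kappa_{N+1}}-D_{\kappa_N}\|\le2^{-N-2}\eta .
  \]
  For the resulting sequence $\bk$ and any $f\in\cV$, property~\ref{P2} gives
  \[
    \|D_\bk f-D_\cU f\|=\Bigl\|\sum_{N<N_f}\bigl(D_{\kappa_{N+1}}-D_{\kappa_N}\bigr)f\Bigr\|\le\frac\eta2\,\|f\|.\qedhere
  \]
\end{proof}

\section{Substitution and averaging on Haar system Hardy spaces}\label{sec:spaces}

\begin{proof}[Proof of Proposition~\ref{pro:contractions}]
  Let $X$, $Y$, $S$ and $Z$ be as in Definition~\ref{dfn:Z}, and fix $\bk$.

  \smallskip\noindent\textsf{Estimates in $X(Y)$.}
  If $u,v$ are step functions on $[0,1)$ with $|u|\le|v|$, then $u$ is a convex combination of step functions of modulus $|v|$. Thus the norms of $X$
  and $Y$ are monotone, and $\|\cdot\|_{X(Y)}$ is a monotone norm on the step functions on $[0,1)^2$.

  Let $F$ be such a step function. Suppose that we replace the variables $(y_b)$ by a subsequence, or reverse the signs of some of them. This
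  preserves the distribution of each $F(s,\cdot)$, and hence the function $s\mapsto\|F(s,\cdot)\|_Y$. The same operations on the variables $(x_a)$
  preserve the distribution of the latter function. So none of these operations changes $\|F\|_{X(Y)}$. Now $BF$ arises from $F$ by passing to
  subsequences of the variables, and $PF$ is a finite average of functions that arise from $F$ by reversing signs of variables. Therefore
  \begin{equation}\label{eq:XY}
    \|BF\|_{X(Y)}=\|F\|_{X(Y)}\qquad\text{and}\qquad\|PF\|_{X(Y)}\le\|F\|_{X(Y)}.
  \end{equation}

  \smallskip\noindent\textsf{Estimates in $Z$.}
  Write $f\in\cV$ as $f=\sum_{i,j}f_{i,j}$ with $f_{i,j}\in\cV_{i,j}$. A point of $[0,1)$ lies in exactly one interval of each $\cD_i$, so the signs in
  the definition of $S$ may be indexed by generations:
  \[
    Sf=\E\Bigl|\sum_{i,j}\sigma_i\tau_jf_{i,j}\Bigr|.
  \]
  Here the sequences $(\sigma_i)$ and $(\tau_j)$ are independent of each other, and each is constant or random like the family it replaces. Passing
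  to subsequences does not change their joint distribution. Since $Bf_{i,j}\in\cV_{m_i,n_j}$ and $Pf_{i,j}\in\cV_{i,j}$, we have, pointwise,
  \[
    S(Bf)=\E\Bigl|B\sum_{i,j}\sigma_{m_i}\tau_{n_j}f_{i,j}\Bigr|=B(Sf),
    \qquad
    S(Pf)=\E\Bigl|P\sum_{i,j}\sigma_i\tau_jf_{i,j}\Bigr|\le P(Sf).
  \]
  Monotonicity and~\eqref{eq:XY} give $\|Bf\|_Z=\|f\|_Z$ and $\|Pf\|_Z\le\|f\|_Z$. It follows that $\|Af\|_Z=\|BAf\|_Z=\|Pf\|_Z\le\|f\|_Z$. As
  $AB=\Id$, both $A$ and $B$ have norm one.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Capon's projection on the classical spaces}\label{sec:capon}

It remains to see that the spaces in Theorem~\ref{thm:classical} fall under Theorem~\ref{thm:main}\,(i). We use the test functions of~\cite{LMMS}.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
  Put $u_j=2^j\chi_{[0,2^{-j})}$, so that $u_{j+1}-u_j=2^jh_{[0,2^{-j})}$. For $n\ge1$, let
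  \[
    f=u_n-u_0\qquad\text{and}\qquad g=\sum_{j<n}r_j .
  \]
  Then $\|f\|_{L^1}\le2$. By Khintchine's inequality, the norm of $g$ in $L^p$ and in $H^p$ is at most $c_p\sqrt n$, where $c_p$ depends only on $p$.

  Let $Z=L^1(L^p)$ or $Z=L^1(H^p)$. Then $\|f\otimes g\|_Z\le2c_p\sqrt n$, and
  \[
    \cC(f\otimes g)=\sum_{j<n}(u_n-u_j)\otimes r_j .
  \]
  For $j<n$ and $s\in[2^{-j-1},2^{-j})$, the coefficient $(u_n-u_j)(s)$ of $r_j$ equals $-2^j$. The $L^p$-norm of a Rademacher sum is at least the
  modulus of each of its coefficients, whatever their signs. Integrating in $s$, we obtain
  \[
    \|\cC(f\otimes g)\|_Z\ge\sum_{j<n}2^{-j-1}2^j=\frac n2 .
  \]

  Let $Z=L^p(L^1)$ or $Z=H^p(L^1)$. Then $\|g\otimes f\|_Z\le2c_p\sqrt n$, and
  \[
    z=(\Id-\cC)(g\otimes f)=\sum_{j=1}^{n-1}r_{j-1}\otimes(u_n-u_j).
  \]
  We have $\|z\|_Z\ge\int Sz$. Integrating first in $s$ and arguing as above with the variables interchanged, we find $\|z\|_Z\ge(n-1)/2$.

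  In both cases, letting $n\to\infty$ shows that $\cC$ is unbounded.
\end{proof}

\end{document}
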